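# On the Strong Taylor Conjecture for Simple and Dependent Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph with a simple first order theory and chromatic number greater than $\beth_2$ contains every finite subgraph of some shift graph. It therefore has elementary extensions of arbitrarily large chromatic number. This was known for stable graphs. For dependent (NIP) theories the statement fails at every cardinal: there is a dependent theory of graphs whose models have unbounded chromatic numbers and omit a finite subgraph of each shift graph. Together these answer a question of Halevi, Kaplan and Shelah.

## 0. Introduction

Our subject is the finite subgraphs forced by a large chromatic number. The positive result uses forking in simple theories, and what we need is listed in 0.2. The counterexample in §3 can be read on its own.

Taylor [Ta] asked whether, for every uncountably chromatic graph, there are graphs of arbitrarily large chromatic number with the same finite subgraphs. Erdős, Hajnal and Shelah [EHS] proposed the *strong Taylor conjecture*: every uncountably chromatic graph contains all finite subgraphs of some shift graph. Hajnal and Komjáth [HK] refuted the strong conjecture. Komjáth and Shelah [KS] showed that Taylor's statement consistently fails.

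Halevi, Kaplan and Shelah recovered the strong conclusion under stability assumptions. They proved it for $\omega$-stable graphs with $\chi>\aleph_0$ and superstable graphs with $\chi>2^{\aleph_0}$ in [HKS1], and for stable graphs with $\chi>\beth_2$ in [HKS2]. In [HKS1] they asked what happens for simple and for dependent theories. The closest result we know for simple graphs is in [HKS3], which finds arbitrarily large finite cliques when $\chi(G)=|G|$ is a successor cardinal. We prove, in ZFC:

**(A)** The conclusion holds for every simple graph with $\chi>\beth_2$, whatever its cardinality (Theorem 1.2).

**(B)** No lower bound on $\chi$ makes it hold for dependent graphs (Theorem 3.1).

The proof in [HKS2] uses Ehrenfeucht–Mostowski models with infinitary terms and full indiscernibility. That representation characterizes stability, so it is not available here. Our strategy has a parallel in Shelah's work on resplendent models [Sh]. There the terms have infinitely many places and the relevant partition theorems fail. Shelah asks for indiscernibility only between neighbouring tuples, and builds it by approximations along a tree. Our construction is loosely similar, with "neighbouring" meaning "differing by a shift", and with the independence theorem supplying the amalgamation. No theorem of [Sh] is used.

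**Notation 0.1.**

1. Graphs have no loops, and subgraphs need not be induced. A graph is simple or dependent when its first order theory is. We write $\beth_2=2^{2^{\aleph_0}}$.
2. For a nonempty tuple $w$, let $w^-$ be $w$ without its last entry and $w^+$ be $w$ without its first. A *window* of $w$ is a possibly empty block of consecutive entries.
3. For an ordinal $\gamma$ and $k\ge1$, the *shift graph* $\mathrm{Sh}_k(\gamma)$ has the increasing $k$-tuples from $\gamma$ as vertices. Its edges are the pairs $\{z^-,z^+\}$ with $z$ an increasing $(k+1)$-tuple.

In a monster model $\mathfrak C$, sets may contain hyperimaginaries. We write $\mathrm{bdd}(A)$ for the bounded closure and $A\downarrow_C B$ for non-forking. An *elementary map* is a restriction of an automorphism of $\mathfrak C$.

**Fact 0.2** (see [HKP], [Wa]). Let $T$ be countable and simple.

1. Non-forking satisfies invariance, symmetry, finite character and extension. For $C\subseteq B\subseteq D$, we have $A\downarrow_C D$ iff $A\downarrow_C B$ and $A\downarrow_B D$. Independence is preserved by taking bounded closures.
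2. If $a$ is an element and $A$ a set of elements, then $a\downarrow_B A$ for some countable $B\subseteq A$. If $T$ is supersimple, $B$ can be taken finite.
3. (Independence theorem.) Let $R=\mathrm{bdd}(R)$, and let $W_0,\dots,W_r\supseteq R$ be independent over $R$. Let $h_0,\dots,h_r$ be possibly infinite tuples of the same type over $R$, with $h_p\downarrow_R W_p$. Then there is $g$ with $g\equiv_{W_p}h_p$ for all $p$ and $g\downarrow_R\bigcup_pW_p$.
4. If $F$ is a countable set of elements and $\alpha<\omega_1$, then $\mathrm{Aut}(\mathfrak C/\mathrm{bdd}(F))$ has at most $2^{\aleph_0}$ orbits on $\mathfrak C^\alpha$. It has finitely many if $T$ is $\aleph_0$-categorical and $F,\alpha$ are finite.

## 1. Shift graphs

**Convention 1.1.** In §§1–2, $G$ is an infinite graph, $T=\mathrm{Th}(G)$ is simple, and $\mathfrak C$ is a monster model of $T$. Let $\theta=\beth_2$. If $T$ is supersimple we may instead take $\theta=2^{\aleph_0}$. If it is supersimple and $\aleph_0$-categorical we may take $\theta=\aleph_0$.

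**Theorem 1.2.** *The following are equivalent:*

(i) *some model of $T$ has chromatic number $>\theta$;*

(ii) *$T$ has a shift system (Definition 1.3);*

(iii) *for some $k$, $G$ contains every finite subgraph of $\mathrm{Sh}_k(\omega)$;*

(iv) *$G$ has elementary extensions of arbitrarily large chromatic number.*

*Proof.* (i)⇒(ii) is Claim 1.7. (ii)⇒(iii) follows from the Main Lemma 1.4 and Claim 1.8. (iv)⇒(i) is immediate.

Assume (iii). By compactness, for every $\lambda$ some elementary extension of $G$ contains $\mathrm{Sh}_k(\lambda)$. By the Erdős–Rado theorem, $\chi(\mathrm{Sh}_k(\lambda))>\kappa$ when $\kappa$ is infinite and $\lambda=\beth_{k-1}(\kappa)^+$. This gives (iv). ∎

**Definition 1.3.** A *shift system* consists of an integer $n\ge1$, an automorphism $\tau$ of $\mathfrak C$, boundedly closed sets $X_0,\dots,X_{2n+1}$, and a vertex $b\in X_{2n}$, such that:

(a) $X_\ell\cup\tau X_\ell\subseteq X_{\ell+1}$ for $\ell\le 2n$;

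(b) $X_\ell\downarrow_{\tau X_{\ell-1}}\tau X_\ell$ for $1\le\ell\le2n$;

(c) $X_0=\dots=X_n$, and $\tau$ fixes this set pointwise;

(d) $b$ is adjacent to $\tau b$.

**Main Lemma 1.4.** *Given a shift system, there are elementary maps $f_w$ with domain $X_{|w|}$, for the increasing tuples $w$ from $\omega$ of length at most $2n+1$, such that for nonempty $w$,*
$$f_w\restriction X_{|w|-1}=f_{w^-},\qquad (f_w\circ\tau)\restriction X_{|w|-1}=f_{w^+}.\tag{$*$}$$
*Consequently $w\mapsto f_w(b)$ is a homomorphism from $\mathrm{Sh}_{2n}(\omega)$ to $\mathfrak C$.*

**Explanation 1.5.** The last sentence follows from $(*)$. Indeed, for $|z|=2n+1$, the map $f_z$ sends the edge $(b,\tau b)$ to $(f_{z^-}(b),f_{z^+}(b))$.

Condition $(*)$ is our weak indiscernibility. It prescribes the joint type of the windows of a single tuple, and nothing else. In a stable theory an independent amalgam over an algebraically closed set is unique. Here it is not, so the amalgams must be chosen compatibly. We add the points of $\omega$ from left to right. The demands at a new point then form a tree, along which 0.2(3) can be applied.

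We shall use the following standard observation twice.

**Fact 1.6.** Let $I$ be well ordered. For $i\in I$ let $R_i$ be a set and $D_i\subseteq I_{<i}$. Write $R_P=\bigcup_{i\in P}R_i$, and call $P\subseteq I$ *closed* if $i\in P$ implies $D_i\subseteq P$. Suppose that $R_i\downarrow_{R_{D_i}}R_{I_{<i}}$ for all $i$. Then
$$R_P\downarrow_{R_{P\cap Q}}R_Q\quad\text{for all closed }P,Q.$$

*Proof.* First, if $Q$ is closed, $i\notin Q$ and $D_i\subseteq Q$, then $R_i\downarrow_{R_{D_i}}R_Q$.

[Why? This holds with $Q_{<i}$ in place of $Q$. For $j\in Q$ above $i$, the hypothesis at $j$ gives $R_j\downarrow_{R_{Q_{<j}}}R_i$. So we can add these $j$ in increasing order, using symmetry, transitivity and finite character.]

Now for $i\in P\setminus Q$, apply this to the closed set $Q\cup P_{<i}$. It follows that $R_i$ is independent from $R_Q$ over $R_{(P\cap Q)\cup P_{<i}}$. Adding these $i$ in increasing order proves the assertion. ∎

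**Claim 1.7.** *If a model of $T$ has chromatic number $>\theta$, then $T$ has a shift system.*

Closing under forking bases, as we do below, is familiar from representations of stable theories [CS]. Colouring away the unsuitable intersection patterns follows the approach of [HKS1].

*Proof.* Let $M\prec\mathfrak C$ be such a model, and well order it. For $x\in M$ choose a countable $D_x\subseteq M_{<x}$ with $x\downarrow_{D_x}M_{<x}$. Choose it finite if $T$ is supersimple. We use "closed" as in 1.6, with $R_x=\{x\}$.

Let $C_x$ be the least closed set containing $x$. It is countable and its largest member is $x$. In the supersimple case it is finite, by König's lemma. Let $c_x:\alpha_x\to C_x$ be its increasing enumeration.

If $\alpha_a=\alpha_b=\alpha$, the *pattern* of $(a,b)$ is the partial map $\sigma$ on $\alpha$ given by
$$\sigma(i)=j\iff c_a(i)=c_b(j).$$
It is strictly increasing, so the iterates of a non-fixed point are distinct as long as they are defined. Call $\sigma$ *bounded* if, for some $n\geq 1$, $\mathrm{dom}(\sigma^n)$ consists only of fixed points of $\sigma$. Every pattern on a finite ordinal is bounded.

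$(\boxplus)$ If $\sigma$ is an unbounded pattern on $\alpha$, there is a 3-colouring $d_{\alpha,\sigma}$ of $\{x:\alpha_x=\alpha\}$ which separates every pair of pattern $\sigma$.

[Why? For each $n\ge1$ choose a non-fixed $i_n\in\mathrm{dom}(\sigma^n)$. Let $U$ be a nonprincipal ultrafilter on $\omega$. Put
$$e_k(x)=\big\langle c_x(\sigma^k(i_n)):n>k\big\rangle/U\in M^\omega/U.$$
Then $e(x)=\langle e_k(x):k<\omega\rangle$ has no repetitions. If $(a,b)$ has pattern $\sigma$, then $e_k(a)=e_{k+1}(b)$ for all $k$. Thus $e(a)$ is obtained from $e(b)$ by deleting the first entry.

On sequences without repetitions, deletion of the first entry has no fixed point. The graph of a fixed-point-free function is 3-colourable: every nonempty finite subgraph has a vertex of degree at most 2, and compactness applies. Compose such a colouring with $e$.]

For each countable $F\subseteq M$ and $\alpha<\omega_1$, fix a numbering of the orbits in 0.2(4) by an initial ordinal. Colour $x\in M$ by the following data:

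1. $\alpha_x$ and the relation $\{(i,j):c_x(i)\in D_{c_x(j)}\}$;
2. for every $u\subseteq\alpha_x$, the number of the orbit of $c_x$ over $\mathrm{bdd}(c_x[u])$;
3. $d_{\alpha_x,\sigma}(x)$, for every unbounded pattern $\sigma$ on $\alpha_x$.

There are at most $\beth_2$ colours. In the supersimple case $\alpha_x$ is finite and item 3 is empty, so there are at most $2^{\aleph_0}$. If $T$ is also $\aleph_0$-categorical, there are countably many. In each case some adjacent $a,b$ receive the same colour.

By item 3, the pattern $\sigma$ of $(a,b)$ is bounded, with some witness $n$. Let $u$ be its set of fixed points, and let $F=c_a[u]=c_b[u]$. By item 2, some $\tau\in\mathrm{Aut}(\mathfrak C/\mathrm{bdd}(F))$ satisfies $\tau\circ c_b=c_a$. In particular $\tau b=a$. Define
$$S_0=C_b,\qquad S_{k+1}=\{x\in S_k:\tau x\in S_k\}.$$
Then $S_k=c_b[\mathrm{dom}(\sigma^k)]$, so $S_k=F$ for $k\ge n$. Also $S_k\cap\tau S_k=\tau S_{k+1}$.

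By item 1, a set $S\subseteq C_b$ is closed iff $\tau S$ is closed. Intersections of closed sets are closed. By induction, therefore, every $S_k$ and every $\tau S_k$ is closed. Fact 1.6 gives
$$S_k\downarrow_{\tau S_{k+1}}\tau S_k.$$
So $X_\ell=\mathrm{bdd}(S_{2n-\ell})$ for $\ell\le2n$, and $X_{2n+1}=\mathrm{bdd}(C_a\cup C_b)$, satisfy 1.3. ∎

The next claim is essentially in [HKS1]. We include its proof.

**Claim 1.8.** *If there is a homomorphism $h:\mathrm{Sh}_m(\omega)\to\mathfrak C$, then for some $k\le m$, $G$ contains $\mathrm{Sh}_k(N)$ for every $N<\omega$.*

*Proof.* By the canonical Ramsey theorem [ER], there are an infinite $H\subseteq\omega$ and $S\subseteq m$ such that, for increasing $m$-tuples from $H$,
$$h(t)=h(t')\iff t\restriction S=t'\restriction S.$$
As there are no loops, $S\ne\emptyset$. List its maximal intervals in increasing order as $[p_j,p_j+k_j)$ for $j<r$. Let $k=\max_jk_j$.

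Given $N$, choose successive groups $e_j(0)<\dots<e_j(N-1)$ in $H$, for $j<r$. Leave at least $m+1$ unused points of $H$ before each group and after the preceding one. For a vertex $x$ of $\mathrm{Sh}_k(N)$, let $h'(x)=h(t)$, where $t$ is any increasing $m$-tuple from $H$ with
$$t(p_j+i)=e_j(x_i)\qquad(j<r,\ i<k_j).$$
This is well defined. It is injective because some $k_j$ equals $k$.

Let $y$ be an increasing $(k+1)$-tuple from $N$. The closed intervals $[p_j,p_j+k_j]$ are pairwise disjoint. So there is an increasing $(m+1)$-tuple $z$ from $H$ with $z(p_j+i)=e_j(y_i)$ for all $j<r$ and $i\le k_j$. Then $h'(y^-)=h(z^-)$ is adjacent to $h'(y^+)=h(z^+)$.

Thus $\mathfrak C$ contains $\mathrm{Sh}_k(N)$. Since $G\equiv\mathfrak C$, so does $G$. ∎

## 2. Proof of the Main Lemma

**Hypothesis 2.1.** A shift system is fixed. In this section "tuple" means an increasing tuple from $\omega$ of length at most $2n+1$. Concatenation is written by juxtaposition.

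Order the tuples first by last entry, then by length, then lexicographically, with the empty tuple first. This is a well ordering $\prec$ in which $w^-,w^+\prec w$.

**Definition 2.2.** For $s<\omega$, an *$s$-approximation* is a family of elementary maps $f_w$ with domain $X_{|w|}$ and range $R_w$, for the tuples with all entries below $s$, such that:

(A) $f_w$ is the identity on $X_0$ when $|w|\le n$;

(B) $(*)$ holds;

(C) $R_w\downarrow_{R_{w^-}\cup R_{w^+}}\bigcup_{v\prec w}R_v$ for nonempty $w$.

Each $R_w$ is boundedly closed. By (B), $R_v\subseteq R_w$ when $v$ is a window of $w$. By (C), Fact 1.6 applies with $D_w=\{w^-,w^+\}$. Its closed sets are the families of tuples closed under taking windows.

In 2.3–2.6 an $s$-approximation is fixed, and $u$ ranges over tuples with entries below $s$ and $n\le|u|\le2n$.

**Definition 2.3.**

1. If $|u|<2n$, the *children* of $u$ are the tuples $pu$ with $p<\min u$. If $|u|=2n$, it has no children.
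2. Let $W_u=\bigcup\{R_{vu}: vu\text{ a tuple},\ |vu|\le2n\}$, where $v$ may be empty. Thus $W_u$ is the union of $R_u$ and the sets $W_{pu}$ for the children $pu$.
3. By downward induction on $|u|$, call an elementary map $g$ with domain $X_{|u|+1}$ *good for $u$* when:
   - $(\alpha)$ $g$ extends $f_u$;
   - $(\beta)$ $\mathrm{ran}(g)\downarrow_{R_u}W_u$;
   - $(\gamma)$ for every child $pu$ there is $g'$, good for $pu$, with $(g'\circ\tau)\restriction X_{|u|+1}=g$.

A good map is a candidate for $f_{us}$. By downward induction, if $g$ is good for $u$ and $\rho$ is an automorphism fixing $W_u$ pointwise, then $\rho\circ g$ is good for $u$.

**Claim 2.4.** *The sets $W_{pu}$, for the children $pu$ of $u$, are independent over $R_u$.*

*Proof.* Let $P_p$ be the family of all windows of tuples $vpu$ of length at most $2n$. It is closed, it contains $u$, and $R_{P_p}=W_{pu}$.

Suppose $w$ is a window of such a tuple $vpu$, that $|w|>n$, and that $w$ is not a window of $u$. Since $|vp|\le2n-|u|\le n$, it is not a window of $vp$ either. Hence $p$ and $\min u$ occur consecutively in $w$. So $w$ determines $p$.

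It follows that for $p\ne p'$, every $w\in P_p\cap P_{p'}$ is a window of $u$ or has length at most $n$. In both cases $R_w\subseteq R_u$. Now apply 1.6 to $P_p$ and $\bigcup_{p'\neq p}P_{p'}$. ∎

**Main Claim 2.5.** *For every $u$ there is a map good for $u$.*

*Proof.* We use downward induction on $\ell=|u|$. If $u$ has no children, then $W_u=R_u$, and any elementary extension of $f_u$ to $X_{\ell+1}$ is good.

Otherwise $\ell<2n$. For each of the finitely many children $pu$, choose $g_p$ good for $pu$, and put
$$h_p=(g_p\circ\tau)\restriction X_{\ell+1}.$$

$(\boxplus_1)$ $h_p$ extends $f_u$.

[Why? On $X_\ell$ it equals $f_{pu}\circ\tau$, which is $f_u$ by $(*)$.]

$(\boxplus_2)$ $\mathrm{ran}(h_p)\downarrow_{R_u}W_{pu}$.

[Why? Apply $g_p$ to $\tau X_{\ell+1}\downarrow_{\tau X_\ell}X_{\ell+1}$, which holds by 1.3(b). This gives $\mathrm{ran}(h_p)\downarrow_{R_u}R_{pu}$. Clause $(\beta)$ for $g_p$ gives $\mathrm{ran}(h_p)\downarrow_{R_{pu}}W_{pu}$. Use transitivity.]

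Regard the maps $h_p$ as tuples indexed by $X_{\ell+1}$. By $(\boxplus_1)$ they have the same type over the boundedly closed set $R_u$. By $(\boxplus_2)$, Claim 2.4 and the independence theorem, there is $g$ such that
$$g\equiv_{W_{pu}}h_p\ \text{ for every child }pu,\qquad \mathrm{ran}(g)\downarrow_{R_u}W_u.$$
So $g$ is elementary and satisfies $(\alpha)$ and $(\beta)$.

For $(\gamma)$, choose an automorphism $\rho_p$ fixing $W_{pu}$ pointwise with $\rho_p\circ h_p=g$. Then $\rho_p\circ g_p$ is good for $pu$, and $\rho_p\circ g_p\circ\tau$ agrees with $g$ on $X_{\ell+1}$. ∎

**Claim 2.6.** *The $s$-approximation extends to an $(s+1)$-approximation.*

*Proof.* We define $f_w$ for the tuples ending in $s$, in the order $\prec$. We maintain that $f_{us}$ is good for $u$ whenever $|u|\ge n$.

If $|w|\le n$, let $f_w$ be the identity on $X_0$. Then (B) and (C) hold by 1.3(c).

Now let $w=us$ with $|u|\ge n$. There is $g$, good for $u$, such that
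$$(g\circ\tau)\restriction X_{|u|}=f_{w^+}.\tag{$\otimes$}$$

[Why? If $|u|=n$, take any good map from 2.5. Both sides of $(\otimes)$ are then the identity on $X_0$. If $|u|>n$, then $u$ is a child of $u^+$, and $f_{w^+}=f_{u^+s}$ is good for $u^+$. So clause $(\gamma)$ supplies $g$.]

By extension, choose an automorphism $\rho$ fixing $W_u\cup R_{w^+}$ pointwise such that $f_w=\rho\circ g$ satisfies
$$R_w\downarrow_{W_u\cup R_{w^+}}\bigcup_{v\prec w}R_v.$$
The map $f_w$ is still good for $u$ and still satisfies $(\otimes)$. This gives (B).

We also have $R_w\downarrow_{R_u}W_u$ and $R_{w^+}\subseteq R_w$. Hence $R_w\downarrow_{R_u\cup R_{w^+}}W_u$. Since $u=w^-$, transitivity gives (C). ∎

*Proof of 1.4.* The identity on $X_0$ is a $0$-approximation. Apply 2.6 repeatedly and take the union. ∎

## 3. Dependent graphs

**Theorem 3.1.** *There is a complete dependent theory of graphs such that:*

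(a) *its models have arbitrarily large chromatic numbers;*

(b) *for every $k\ge1$ there is $N<\omega$ such that $\mathrm{Sh}_k(N)$ has no homomorphism into any of its models.*

Excluding shift graphs by forbidding two monotone paths with the same ends is the idea of [HK]. Our edge relation is modelled on the tree description of Burling's graphs [Bu]. What has to be arranged is that the whole theory is dependent, and not only the edge relation.

A *meet-tree* is a partial order in which the predecessors of each point form a chain, and any two points have a greatest lower bound $x\wedge y$. In a meet-tree,
$$x\wedge z\ \ge\ \min(x\wedge y,\ y\wedge z).\tag{$\dagger$}$$

**Observation 3.2.** Let $A$ be a finite nonempty meet-closed subset of a meet-tree.

1. For any $e$, put $e'=\max\{e\wedge a:a\in A\}$. Then $A\cup\{e'\}$ and $A\cup\{e',e\}$ are meet-closed.
2. If $e\notin A$ and $A\cup\{e\}$ is meet-closed, then $e$ is either a new leaf attached at some $a\in A$, or is inserted immediately below some $a\in A$. So there are at most $2|A|$ such extensions up to isomorphism over $A$.

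[Why? For 1, write $e'=e\wedge a_0$. For $a\in A$ we have $e\wedge a=e'\wedge a=\min(e',a_0\wedge a)$. For 2, if $e$ is maximal, take its largest predecessor. Otherwise take the meet of the points of $A$ above $e$.]

**Definition 3.3.**

1. Let $T_*$ be the following theory in the vocabulary $\{\wedge,c\}$, where $c$ is a unary function symbol. The universe is a meet-tree. Moreover, let $B$ be a finite meet-tree, $A\subseteq B$ a possibly empty meet-closed subset, and $g:B\setminus A\to B$ a function. Then every $\wedge$-embedding of $A$ into the model extends to a $\wedge$-embedding $j$ of $B$ with $c(j(x))=j(g(x))$ for all $x\in B\setminus A$.
2. In $M\models T_*$, put
$$u\to v\quad\iff\quad u<v<c(u)\ \text{ and }\ c(u)\wedge c(v)\le v.$$
Let $G_M$ be the underlying undirected graph.

**Claim 3.4.** *$T_*$ is consistent and complete, has quantifier elimination, and is dependent.*

*Proof.* *Consistency.* Consider a meet-tree with a function $c$, and an instance $A,B,g$ of the axiom. By 3.2, $B$ is obtained from $A$ by one-point steps. Each step can be carried out by adding a new point to the given tree. (If $A$ is empty, start with any new leaf.) Define $c$ on the new points according to $g$. The union of a suitable chain of such extensions is a model of $T_*$.

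*Quantifier elimination and completeness.* Let $M,M'\models T_*$, with $M'$ $\aleph_1$-saturated. Let $A$ be a common countable substructure, possibly empty, and let $B$ be a countable substructure of $M$ containing $A$. It suffices to embed $B$ into $M'$ over $A$.

By saturation it is enough to realize in $M'$ the conditions $x\ne y$, $x\wedge y=z$ and $c(x)=y$ which hold on a finite meet-closed $B_0\subseteq B$. Put $A_0=A\cap B_0$. For $x\in B_0\setminus A_0$, let $g(x)=c(x)$ if this lies in $B_0$, and $g(x)=x$ otherwise. Apply the axiom to $A_0,B_0,g$. The conditions $c(x)=y$ with $x\in A_0$ hold automatically, because $A$ is closed under $c$.

*Dependence.* Let $\varphi(\bar x,\bar y)$ be quantifier free, with $c$ nested to depth at most $d$, where $d\ge1$. For a finite set $Z$, let $Z^0$ be its meet-closure, and let $Z^{i+1}$ be the meet-closure of $Z^i\cup c[Z^i]$.

Let $A$ be finite and nonempty, let $\bar e$ have the length of $\bar x$, and put $Y=A\cup\bar e$. By 3.2(1) and induction on $i$,
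$$|A^i|\le2\cdot4^i|A|,\qquad |Y^i\setminus A^i|\le2\cdot4^i|\bar x|.$$
The $\varphi$-type of $\bar e$ over $A$ is determined by the following data, up to isomorphism over $A^d$:

- the meet-tree $Y^d$;
- the position of $\bar e$ in it;
- the pairs $(y,c(y))$ for $y\in Y^{d-1}\setminus A^{d-1}$.

By 3.2, these data are specified by a number of choices bounded independently of $A$, each with $O(|A|)$ options. So the number of $\varphi$-types over $A$ is polynomially bounded in $|A|$. Hence $\varphi$ does not have the independence property. ∎

**Claim 3.5.** *If $\kappa$ is infinite and $M\models T_*$ is $\kappa^+$-saturated, then $\chi(G_M)>\kappa$.*

*Proof.* Let $f:M\to\kappa$, and put $S(p)=\{f(v):v>p\}$. There are no maximal points, so by saturation every chain of size at most $\kappa$ has a strict upper bound.

Choose a non-decreasing sequence $\langle p_i:i\le\kappa\rangle$ such that $i\notin S(p_{i+1})$ whenever some $q\ge p_i$ has $i\notin S(q)$. Let $p=p_\kappa$. Then $S(q)=S(p)$ for every $q\ge p$.

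List $S(p)$ as $\langle i_\xi:\xi<\kappa\rangle$, allowing repetitions. Choose $q_\xi$ for $\xi\le\kappa$ and $v_\xi$ for $\xi<\kappa$ as follows.

- Let $q_0=p$. At limits take an upper bound.
- Given $q_\xi$, choose $v_\xi>q_\xi$ with $f(v_\xi)=i_\xi$.
- Choose $q_{\xi+1}>v_\xi$ with $q_{\xi+1}\wedge c(v_\xi)\le v_\xi$. To get it, attach a leaf at $v_\xi$ to the meet-closure of $\{v_\xi,c(v_\xi)\}$.

Let $q=q_\kappa$. Since $q\ge q_{\xi+1}>v_\xi$, it follows from $(\dagger)$ that $q\wedge c(v_\xi)\le v_\xi$ for all $\xi$.

Apply the axiom to the chain $p<v_0<q$. It gives $u$ with $p<u<v_0$ and $c(u)=q$. Then $u\to v_\xi$ for every $\xi$. But $f(u)\in S(p)$, so $f(u)=f(v_\xi)$ for some $\xi$. Thus $f$ is not a proper colouring. ∎

**Claim 3.6.** *In $M\models T_*$ there is at most one directed path from any vertex to any other.*

*Proof.* Directed walks are strictly increasing, so they are paths. It suffices to show that if $u\to v$ begins a directed path ending at $w$, then
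$$v=c(u)\wedge w.$$
We use induction on the length of the path. If $v=w$, the equation holds because $v<c(u)$.

Otherwise, by induction, the vertex after $v$ is $c(v)\wedge w$. So $c(v)\wedge w>v$. Clearly $c(u)\wedge w\ge v$. If this inequality were strict, $(\dagger)$ would give $c(u)\wedge c(v)>v$, contradicting $u\to v$. ∎

*Proof of 3.1.* By 3.4 the graphs $G_M$ have a common complete theory, and it is dependent. Clause (a) follows from 3.5.

For (b), choose $N$ by Ramsey's theorem so that every 2-colouring of the $(k+1)$-subsets of $N$ has a homogeneous set of size $2k+1$. By completeness it is enough to rule out a homomorphism $h:\mathrm{Sh}_k(N)\to G_M$.

Given such an $h$, colour $z$ by the direction of the edge between $h(z^-)$ and $h(z^+)$. Let $t_0<\dots<t_{2k}$ be homogeneous. The successive windows of length $k$ in this sequence give a directed path with $n_1=k+1$ edges between $h(t_0,\dots,t_{k-1})$ and $h(t_{k+1},\dots,t_{2k})$. Deleting $t_k$ from the sequence gives a directed path with $n_2=k$ edges, with the same ends and the same direction. As $n_1\neq n_2$, this contradicts 3.6. ∎

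**Remark 3.7.** We do not know whether $\beth_2$ is the least bound in 1.2, or whether 1.2 extends to $\mathrm{NSOP}_1$ theories. Theorem 3.1 concerns the strong conjecture. It leaves Taylor's original statement open for dependent graphs.
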